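# Partial Multistep Prediction over an Infinite Horizon: When Does an Accurate Mask Exist?

Claude

*Autonomous unpublished manuscript*

## Abstract

Partial multistep prediction skips some positions of a recursive forecast. A recent numerical study found that masks chosen with knowledge of the future keep a Lorenz forecast accurate for 27.3 Lyapunov times. We prove that the accurate horizon can be infinite, and we identify the threshold at which this happens. We consider complete-state prediction on a mixing attractor of a $C^1$ map, using a piecewise-constant predictor whose small leaves carry independent errors of size $\delta$. If the entropy of the mask class exceeds the sum of the positive Lyapunov exponents, then with high probability one fixed predictor admits a mask with infinite-horizon RMSE $O(\delta)$. If the mask entropy is below the Kolmogorov–Sinai entropy, the RMSE has a positive lower bound common to all predictors with finitely many leaves. The two thresholds coincide for the Lorenz attractor. Under a stronger entropy inequality, the error is $O(\delta)$ at every retained position. The same limiting accuracy is attainable from a history unrelated to the target, whereas rules that cannot see the future lose all skill at any fixed coverage.

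## I. Introduction

This paper determines how long an optimally masked forecast of a chaotic system can stay accurate. An ordinary recursive forecast with one-step error $\delta$ reaches a tolerance $\varepsilon$ after a time

$$
T_{\rm pred}\sim\lambda_{\max}^{-1}\log(\varepsilon/\delta),
$$

where $\lambda_{\max}$ is the largest Lyapunov exponent. Partial prediction tries to pass this limit by leaving some positions without a value, so that they do not feed later predictions.

Gromov, Lomakin, Kudryashov and Tomashchuk [1] searched a class of block masks with an oracle that sees the true continuation. For 96 of 100 starting positions on the Lorenz series, they found a mask with RMSE below 0.01 over 27.3 Lyapunov times. Their ensemble, which does not see the future, kept a positive $R^2$ for 7.55 Lyapunov times. A finite search cannot tell whether accurate masks eventually run out, or what their existence implies about prediction.

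We answer three questions. The first concerns existence: accurate masks of infinite length exist above an explicit entropy threshold and not below it. The second concerns extraction: their long-run accuracy comes from the choice of mask and cannot be recovered by reweighting the rollouts. The third concerns generality: the results hold in any dimension and require no uniform hyperbolicity.

The work is theoretical. We keep the masks, patterns and averaging rule of [1] in their complete-state form. The existence theorems use a probabilistic model of the predictor's errors, and the impossibility theorems do not.

## II. Related work

Gromov and Borisenko introduced prediction from patterns of non-successive observations with non-predictable positions [2]. Gromov and Baranov formulated the trade-off between error and coverage and proposed a pointwise oracle [3]. Block masks and the block-wise oracle are due to [1]. The long-horizon evidence in these studies is numerical.

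Source coding supplies the closest mathematical ideas. Branching processes, including those in random environments, were used to analyze random tree codes [4,5]. Trellis coding theorems are known for time-varying random codes [6] and for suitably constructed time-invariant codes [7]. For nonlinear dynamics, entropy governs the data rate needed for remote state estimation [8], and restoration entropy governs its uniform version [9,10]. The rate thresholds below are the ones familiar from that literature.

In those results the decoder is designed for the task. Here it is a given forecaster, which a mask can steer only by changing which of its errors are incurred. Averaging over patterns couples these errors, and one finite table of errors is reused forever. We deal with the reuse through a union bound over states, an idea related to the probabilistic construction of recurrent sets by Moreira and Yoccoz [11].

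Our converse adapts Katok's covering argument [12]. The loss of forecast information under mixing is standard (see [13]), and we give the version needed for prediction with rejection. To our knowledge, no earlier work proves an infinite-horizon existence theorem or a threshold for masked rollouts.

## III. Problem statement

Let $f:\mathbb R^d\to\mathbb R^d$ be $C^1$, and let $V$ be compact with $f(V)\subset\operatorname{int}V$. The attractor is $X=\bigcap_n f^n(V)$. We assume that $X$ is the support of a mixing invariant probability measure $\mu$. Write $Q$ for the convex hull of $V$, and $x_\tau=f^\tau(x)$ for the target orbit. Logarithms are natural.

Let $J_s(x)$ be the product of those singular values of $Df^s(x)$ that exceed one. Define

$$
\Lambda=\lim_{s\to\infty}\frac1s\int\log J_s\,d\mu,
\qquad
\Lambda_{\max}=\lim_{s\to\infty}\frac1s\max_X\log J_s .
$$

By Oseledets' theorem, $\Lambda$ is the sum of the positive Lyapunov exponents per step. The Kolmogorov–Sinai entropy of $\mu$ is $h_{\rm KS}$. Pesin's entropy formula, when it holds, states that $h_{\rm KS}=\Lambda$.

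Fix $m\ge2$ and $L\ge2$, and put $K=2m-1$. The configuration of [1] is $m=3$, $K=L=5$. An *admissible mask* is obtained by splitting $\{1,2,\dots\}$ into consecutive blocks of length at most $m$ and making one position in each block active. Let $\mathcal A(\infty)$ be the class of these masks, and $\mathcal A(H)$ the class of their restrictions to $\{1,\dots,H\}$. Gaps between successive active positions are at most $K$.

A pattern $\alpha\in\{1,\dots,K\}^{L-1}$ lists the successive distances between $L-1$ context positions and a target position. Its last distance is $k(\alpha)$. A predictor is a family of maps $\mathcal M_\alpha:Q^{L-1}\to Q$.

The history is $y=(y_{1-W},\dots,y_0)\in Q^W$, where $W=(L-1)K$. Its positions all count as active. It is *exact* if it is an orbit segment in $X$ ending at $x$.

A pattern is *usable* at $\tau$ if all its context positions are active. At least one pattern is usable at each active position. The rollout is defined, in increasing order of $\tau\in A$, by

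$$
\xi_A(\tau)=\operatorname*{mean}_{\alpha\text{ usable at }\tau}\mathcal M_\alpha(\text{context of }\alpha\text{ at }\tau). \tag{1}
$$

Its error is

$$
\mathcal E_H(A)=\Big[\operatorname*{mean}_{\tau\in A,\ \tau\le H}|\xi_A(\tau)-x_\tau|^2\Big]^{1/2},
\qquad
\mathcal E_\infty(A)=\limsup_{H\to\infty}\mathcal E_H(A).
$$

We ask when $\mathcal E_\infty$ can be made small by the choice of mask alone.

## IV. Methods

### A. Finite-leaf predictors

A predictor is *finite-leaf* if each $\mathcal M_\alpha$ is constant on the cells, called leaves, of a finite Borel partition. Decision trees and random forests are examples. The *shadow* of a leaf is the set of last entries of the contexts in it.

A *$(\delta,\eta)$-predictor* returns $p_\ell+\delta w_\ell$ on the leaf $\ell$ of pattern $\alpha$, subject to three conditions.

1. The partitions are deterministic and have at most $\eta^{-\beta}$ leaves in total, for a fixed $\beta$. All shadows have diameter at most $\eta$.
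2. The point $p_\ell\in f(V)$ is deterministic, and $|p_\ell-f^{k(\alpha)}(z)|\le\eta$ for every $z\in V$ in the shadow of $\ell$.
3. The errors $w_\ell$ are independent over all leaves of all patterns. They have a fixed even log-concave density $q$ supported in the unit ball $\mathbb B$.

This models a fully grown tree with one noisy training target per leaf. For small $\eta$, a cubic grid with side a small multiple of $\eta$ satisfies the first two conditions. We take $\delta$ small enough that all leaf values lie in $V$. The errors are drawn once, after which the predictor is deterministic.

### B. Mask entropy

The *mask entropy* is $R_m=\lim_H H^{-1}\log|\mathcal A(H)|$.

**Proposition 1.** *We have $R_m=-\log\zeta$, where $\zeta$ is the smallest positive root of*

$$
\Big(1-\sum_{j=1}^m\zeta^j\Big)\big(1-(m-1)\zeta^m\big)=\zeta^m\sum_{j=2}^m(j-1)\zeta^j. \tag{2}
$$

Appendix A gives the proof. For $m=3$ the equation is $1-\zeta-\zeta^2-3\zeta^3+2\zeta^4+\zeta^5=0$. Hence $\zeta\approx0.5106$ and $R_3\approx0.672$.

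### C. Cuts, words and states

Averaging in Eq. (1) gives the rollout a memory, which can create unstable modes absent from $f$. The following device removes them at no cost in entropy.

An active position is a *cut* if the gaps on both sides equal $m$. No usable pattern can step over a cut, because $2m>K$.

Let $s$ be a large multiple of $m$. A *word* is the active set of an exact block tiling of $\{1,\dots,s\}$ that contains $s$ and whose first two gaps (counted from 0) and last $2L$ gaps equal $m$. The *plain word* has all gaps equal to $m$. Concatenations of words are admissible masks. Appendix A shows that the set $\Omega_s$ of words satisfies

$$
s^{-1}\log|\Omega_s|\to R_m. \tag{3}
$$

Only the pattern $(m,\dots,m)$ is usable at the last $L-1$ active positions of a word. Each of these values therefore comes from a single leaf, and the values together determine the rollout along all subsequent words. We call this tuple of leaves a *state*. There are at most $\eta^{-\beta(L-1)}$ states.

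### D. Mask trees and ideal rollouts

A finite family of concatenations of equally many words forms a tree. Its nodes are the initial segments that end at an active position, and each node carries a rollout value. The *depth* of a node is its number of active positions. The root is a state, carrying its last value, or the history.

A *query* $(\alpha,v)$ evaluates $\mathcal M_\alpha$ on the context whose last entry is the node $v$. This context is determined by $\alpha$ and $v$. If the root is the history, only position $m$ uses contexts ending in it, once per usable pattern. We count these as queries at the root.

The *ideal rollout* keeps the points $p_\ell$ but gives each distinct query its own independent error. We first prove that ideal rollouts can track an orbit, and then transfer the result to a fixed predictor.

## V. Results

### A. Low-error partial trajectories of infinite length

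**Theorem 1.**

*(a) Suppose $R_m>\Lambda$. There are $C,\delta_0>0$ such that the following holds for each $\delta\le\delta_0$. Let $x\sim\mu$, let $y$ be any random history, and let $(x,y)$ be independent of the errors of a $(\delta,\eta)$-predictor. Then*

$$
\Pr\big\{\mathcal E_\infty(A)\le C\delta\text{ for some }A\in\mathcal A(\infty)\big\}\longrightarrow1
\qquad(\eta\to0).
$$

*(b) Suppose $R_m<h_{\rm KS}$. There is $\varepsilon_0>0$ such that, for every finite-leaf predictor and $\mu$-almost every $x$,*

$$
\liminf_{H\to\infty}\ \inf_{y}\ \min_{A\in\mathcal A(H)}\mathcal E_H(A)\ge\varepsilon_0 .
$$

Appendices D and E prove the two parts. Under Pesin's formula the threshold $R_m=\Lambda$ is sharp.

In part (a) the horizon is infinite for one predictor with finitely many leaves, and neither $\delta$ nor $\eta$ shrinks with lead time. By contrast, the proof of part (b) applied to a single mask shows that the recursive baseline has an error floor independent of $\delta$ whenever $h_{\rm KS}>0$.

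### B. Accuracy at every retained position

A small RMSE permits rare large errors. A stronger entropy inequality excludes them and covers every orbit.

**Theorem 2.** *Suppose $R_m>\Lambda_{\max}$. There are $C,c,p_0,\delta_0>0$ such that the following hold for $(\delta,\eta)$-predictors with $\delta\le\delta_0$.*

*(a) Let $\eta\le\delta/\log^c(1/\delta)$. For each $x\in X$ with an exact history, with probability at least $p_0$ there is $A\in\mathcal A(\infty)$ such that*

$$
\sup_{\tau\in A}|\xi_A(\tau)-x_\tau|\le C\delta .
$$

*(b) Fix $\delta$ and any history. With probability tending to one as $\eta\to0$, simultaneously for all $x\in X$ there is $A_x\in\mathcal A(\infty)$ whose error is at most $C\delta$ at every active position after a deterministic time $O(\log\log(1/\eta))$.*

Appendix D gives the proof. In part (a) the leaves need only be smaller than the errors by a power of a logarithm.

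### C. What can be extracted without the future

Theorem 1(a) allows the history to be independent of the target. In Theorem 2(b), one history produces accurate continuations of all orbits. Long-run oracle accuracy is therefore no evidence that the history contains information about the distant future.

We next bound the skill of rules that cannot see the future. Let the orbit be stationary with law $\mu$. At lead time $h$, a rule rejects with probability $I_1<1$ and otherwise predicts a fixed coordinate of $x_h$ with positive variance. As in [1], $R^2$ is computed conditionally on acceptance.

**Theorem 3.**

*(a) Fix a finite-leaf predictor. There is a sequence $\Delta_h\to0$ such that every rule that sees the exact history only through the masked rollouts and their candidate values satisfies*

$$
R^2\le\frac{\Delta_h}{1-I_1}. \tag{4}
$$

*For a fixed binary label with probabilities $\pi$ and $1-\pi$, such as the Lorenz scroll, the conditional accuracy is likewise at most $\max(\pi,1-\pi)+\Delta_h/(1-I_1)$.*

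*(b) Suppose that correlations of Lipschitz functions decay at an exponential rate $\gamma$. Let the $W$ history values be observed with independent Gaussian noise of standard deviation $\sigma_{\rm obs}\le1$. Then Eq. (4) holds for every rule based on these observations, with $\Delta_h=Ce^{-\gamma h}/\sigma_{\rm obs}$.*

Appendix E gives the proof. Part (a) covers the agreement rule of [1] and every weighting computed from the pool of rollouts. At fixed coverage and fixed positive skill, all such rules have a finite horizon. Above the threshold, they cannot close the gap to the optimal mask.

### D. The Lorenz system and other chaotic systems

The classical Lorenz attractor is singular-hyperbolic [14]. Its physical measure has full support in the attractor and satisfies Pesin's formula [15]. It is exponentially mixing for Hölder observables [16]. The time-$\Delta t$ map therefore satisfies our assumptions, with $\Lambda=h_{\rm KS}=\lambda_{\max}\Delta t$.

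For $m=3$, Theorem 1 gives the sharp threshold

$$
\lambda_{\max}\Delta t=R_3\approx0.672 .
$$

With the numerical value $\lambda_{\max}\approx0.91$ used in [1], the critical observation interval is about 0.74. The interval $\Delta t=0.1$ of [1] lies in the infinite-horizon regime by a factor of about seven.

The known bound on the restoration entropy of the Lorenz system [9,10,17] gives

$$
\Lambda_{\max}\le\tfrac12\big(\sqrt{1201}-11\big)\Delta t<11.83\,\Delta t .
$$

Thus Theorems 1(a) and 2 apply for $\Delta t\le0.056$ without any numerical estimate of an exponent.

The cross-system protocol of [1] sets $\lambda_{\max}\Delta t=0.1$. Under that protocol, Theorem 1(a) applies to every attractor that satisfies Sec. III and has at most six positive exponents.

## VI. Conclusions

The reach of oracle masking is set by a comparison of two rates: the entropy of the masks and the entropy of the dynamics. For the Lorenz attractor and the predictors studied here, the accurate horizon is infinite when the first rate is larger. When it is smaller, no finite-leaf predictor attains arbitrarily small long-run error. The mask acts as a code for the future, so oracle experiments should be compared with a control in which the oracle fits an unrelated continuation.

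The existence theorems have limits. They concern complete states and independent leaf errors larger than the leaves. They do not certify the particular scalar trees trained on noiseless data in [1], and their constants are not practical estimates. Scalar observations, the critical case $R_m=\Lambda$, and the exact threshold for accuracy at every position remain open.

## Appendix A: Counting masks

Let $a_H$ count the active sets of exact block tilings of $\{1,\dots,H\}$. This sequence is supermultiplicative, and

$$
a_H\le|\mathcal A(H)|\le a_H+\dots+a_{H+m-1}.
$$

Hence $R_m$ exists and is the growth rate of $a_H$.

To build a word, take two blocks of length $m$, an arbitrary exact tiling, a singleton block, and $2L$ blocks of length $m$. Activate the last position of each prescribed block. This gives $a_{s-(2L+2)m-1}\le|\Omega_s|\le a_s$ and proves Eq. (3).

For Proposition 1, read a mask from left to right. Let $u$ be the least number of skipped positions that the block of the current active position must contain to its left. That block can absorb $m-1-u$ further skipped positions. After a gap $k$, the new value is therefore $u'=\max(0,u+k-m)$. The mask is admissible exactly when these values stay in $\{0,\dots,m-1\}$.

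Give a gap $k$ the weight $\zeta^k$. The resulting transition matrix is irreducible, and $e^{-R_m}$ is the value of $\zeta$ at which its spectral radius is one.

Multiply entry $(u,u')$ by $\zeta^{u-u'}$, which is a similarity transformation. The new matrix $M$ has entries $\zeta^{u+1}+\dots+\zeta^m$ in column 0 and $\zeta^m$ elsewhere. It has rank at most two, and

$$
\det(I-M)=\det\begin{pmatrix}1-\sum_{j=1}^m\zeta^j&-\zeta^m\\-\sum_{j=2}^m(j-1)\zeta^j&1-(m-1)\zeta^m\end{pmatrix}.
$$

By the Perron–Frobenius theorem, the required $\zeta$ is the first positive zero. This is Eq. (2). ∎

## Appendix B: Ideal rollouts

Assume $R_m>\Lambda$. An even log-concave density is bounded, and it is bounded below near the origin. Fix $a\in(0,1/2]$ such that $q$ is bounded below by a positive constant on $2a\mathbb B$. Put

$$
r=\frac{a}{1+\max_X\|Df^m\|}.
$$

### 1. One generation

**Lemma 1.** *There are integers $s,n$, constants $C_0,\delta_0,\theta>0$, and a continuous $g:X\to(0,\infty)$ with $\int\log g\,d\mu>0$, such that the following holds with $T=ns$. Let $\delta\le\delta_0$ and $\eta\le\theta\delta$. Start from a state whose last value is within $r\delta$ of $x\in X$. Then every ideal rollout along $n$ words stays within $C_0\delta$ of the orbit of $x$. The expected number that end within $r\delta/2$ of $x_T$ is at least $g(x)$. If $R_m>\Lambda_{\max}$, one can take $g\equiv2$.*

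*Proof.* Fix $s,n$ and one mask of $n$ words. Put $e_\tau=(\xi(\tau)-x_\tau)/\delta$.

*Linearization.* By induction over the finitely many steps, $|e_\tau|\le C_0$ for small $\delta$ and $\theta\le1$, and all values stay in $V$. Define $\bar e_0=e_0$ and

$$
\bar e_\tau=\operatorname*{mean}_{\alpha\text{ usable}}\Big[Df^{k(\alpha)}\big(x_{\tau-k(\alpha)}\big)\,\bar e_{\tau-k(\alpha)}+w_{\alpha,\tau}\Big],
$$

using the independent errors of the ideal rollout. The sequence $e_\tau$ satisfies the same recursion up to a remainder of size at most $\theta+o(1)$ as $\delta\to0$. This is uniform in $x$, the mask and the errors. Once $s,n$ are fixed, we can therefore choose $\delta_0,\theta$ so that $|e_T-\bar e_T|\le r/4$.

By the chain rule, a vector transported by the derivative of $f$ solves the homogeneous recursion. Since word boundaries are cuts,

$$
\bar e_{(j+1)s}=B_j\bar e_{js}+v_j,\qquad B_j=Df^s(x_{js}),\qquad |v_j|\le b. \tag{5}
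$$

Here $b\ge1$ depends on $s$ but not on $n$.

*Removing the initial error.* We have $\bar e_m=Df^m(x)e_0+w$ for a single error $w$, and $|Df^m(x)e_0|\le a$. The law of $\bar e_m$ thus dominates $c_0$ times the uniform law on $a\mathbb B$, where $c_0>0$ depends only on $q$ and $a$.

Position $m$ is a cut, so later terms depend on $e_0$ and $w$ only through $\bar e_m$. Let $Y$ be the value of $\bar e_T$ when $e_0=0$ and $w$ is uniform on $a\mathbb B$. Then

$$
\Pr\{|\bar e_T|\le r/4\}\ge c_0\Pr\{|Y|\le r/4\}.
$$

*A volume bound.* Set $G_0=b^2I$ and $G_{j+1}=2(B_jG_jB_j^{\mathsf T}+b^2I)$. Comparing support functions in Eq. (5) shows inductively that $Y$ lies in the ellipsoid $G_n^{1/2}\mathbb B$. Since $G_j\ge b^2I$,

$$
\det G_{j+1}=2^d\det G_j\,\det\big(b^2G_j^{-1}+B_j^{\mathsf T}B_j\big)\le4^dJ_s(x_{js})^2\det G_j .
$$

The vector $Y$ is a surjective linear image of a vector with an even log-concave density. Anderson's inequality [18] says that such a density gives a symmetric convex set at least as much mass as any translate of it. Hence

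$$
\Pr\{|Y-z|\le r/4\}\le\Pr\{|Y|\le r/4\}\qquad\text{for all }z.
$$

The left side vanishes outside $2G_n^{1/2}\mathbb B$, and its integral over $z$ is $(r/4)^d\operatorname{vol}\mathbb B$. It follows that $\Pr\{|Y|\le r/4\}\ge(r/8)^d(\det G_n)^{-1/2}$.

*Choice of parameters.* Summing over masks gives the lower bound

$$
g(x)=c_0\Big(\frac r{8b}\Big)^d\prod_{j=0}^{n-1}\frac{|\Omega_s|}{2^dJ_s(x_{js})}.
$$

By Eq. (3), choose $s$ with $\log|\Omega_s|>d\log2+\int\log J_s\,d\mu$. Then $\int\log g\,d\mu>0$ for large $n$. If $R_m>\Lambda_{\max}$, replace the integral by the maximum to obtain $g\ge2$ everywhere. ∎

### 2. Survival

Call $n$ consecutive words a *generation*, and put $D=|\Omega_s|^n$. A node at the end of generation $j$ is *alive for $x$* if its rollout is within $r\delta/2$ of $x_{iT}$ at time $iT$ for all $1\le i\le j$. By Lemma 1, its error is at most $C_0\delta$ throughout. Define

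$$
P_j(x)=\prod_{i<j}g(x_{iT}),\qquad S(x)=1+D\sum_{j\ge1}P_j(x)^{-1}.
$$

Mixing makes $f^T$ ergodic, so $S$ is finite almost everywhere by Birkhoff's theorem. If $g\equiv2$, then $S=1+D$.

**Lemma 2.** *Under the conditions of Lemma 1, for every $j$, generation $j$ contains at least $P_j(x)/2$ alive nodes with ideal probability at least $1/(4S(x))$.*

*Proof.* Thin the alive nodes recursively. Suppose a retained node of generation $j$ has conditional mean number $\nu\ge g(x_{jT})$ of alive children in the next generation. Retain each of these independently with probability $g(x_{jT})/\nu$.

Different nodes of one generation use disjoint queries afterwards. Their retained offspring numbers are thus conditionally independent, with mean $g(x_{jT})$ and variance at most $Dg(x_{jT})$.

Let $Z_j$ count the retained nodes. Then $Z_j/P_j$ is a martingale with mean one, and its increment from $j$ to $j+1$ has second moment at most $D/P_{j+1}$. Hence $\mathbb E(Z_j/P_j)^2\le S(x)$. The Paley–Zygmund inequality completes the proof. ∎

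### 3. Reaching the target

**Lemma 3.** *For fixed small $\delta$ there are $t\in\mathbb N$ and $p_1>0$ such that the following holds whenever $\eta\le a\delta/2$. From any state and for any $u\in X$, the ideal rollout along $t$ plain words ends within $r\delta$ of $u$ with probability at least $p_1$.*

*Proof.* Put $F=f^m$ and $\varepsilon=a\delta/2$. Choose $t_1\ge1$ such that $F^{t_1}(V)$ lies within $\varepsilon$ of $X$. Cover $X$ by finitely many nonempty relatively open sets of diameter at most $\varepsilon$. They have positive measure. By mixing, for all large $t_2$ the image of each under $F^{t_2}$ meets every one of them. Choose $t_2$ so that $t_1+t_2=ts/m$ for an integer $t$.

Any $z\in V$ is then joined to any $u\in X$ by points $z=z_0,\dots,z_{ts/m}=u$ of $V$ with $|z_{i+1}-F(z_i)|\le2\varepsilon$. Indeed, follow the orbit of $z$, jump at step $t_1$ onto a connecting orbit in $X$, and jump to $u$ at the last step.

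Let $\operatorname{Lip}F$ be the Lipschitz constant of $F$ on $Q$. Choose $0<\rho\le r\delta$ with $(1+\operatorname{Lip}F)\rho\le a\delta/2$. Each step of the rollout uses a single leaf, so its values lie in $V$. If the current value is within $\rho$ of $z_i$, the $\rho$-ball about $z_{i+1}$ lies within $2a\delta$ of the next point $p_\ell$. The next value falls in this ball with probability at least a constant times $(\rho/\delta)^d$. Multiply these bounds over the steps. ∎

## Appendix C: From ideal rollouts to a fixed predictor

A tree grown from a state $\sigma$ is *separated* if the values at distinct nodes, including the root, are more than $\eta$ apart, and none lies in the shadow of a leaf of $\sigma$. For a tree grown from the history, we require only that the non-root values be more than $\eta$ apart.

Separation passes to any subtree that starts at the end of a word. The reason is that each leaf of its state was queried at an ancestor, whose value lies in the shadow of that leaf.

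**Lemma 4.** *There is $C_1=C_1(d,K,L,q)$ with the following properties.*

*(a) Let $\mathcal T$ be grown from a fixed history, and let $E$ be an event determined by its values. Then*

$$
\Pr\{\mathcal T\text{ is separated and }E\}\ge\Pr\nolimits_{\rm ideal}(E)-C_1|\mathcal T|^2(\eta/\delta)^d .
$$

*(b) Let $\mathcal T$ be grown from a fixed state $\sigma$. Let $F$ be an event, determined by the values of $\sigma$ and $\mathcal T$, on which $\mathcal T$ is separated and these values designate $N$ terminal nodes as seeds. Attach a copy of a tree $\mathcal T'$ to each seed. Suppose that on $F$ an event $E$ for the values of the copy has ideal probability at least $p$ from every seed. If*

$$
C_1\big(|\mathcal T|+N|\mathcal T'|\big)^2(\eta/\delta)^d\le p/2, \tag{6}
$$

*then the probability that $F$ occurs but no copy is both separated and satisfies $E$ is at most $e^{-pN/2}$.*

*Proof.* We first bound coincidences in an ideal tree. Let $v'$ be a node with parent $v$. Some pattern $\alpha$ usable at $v'$ has its last context entry at $v$. Every other node that uses the query $(\alpha,v)$ has the same position as $v'$ and greater depth.

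The error of this query therefore affects no other node of depth at most that of $v'$. It enters the value of $v'$ with a coefficient of at least $\delta K^{1-L}$. Evaluate the nodes in order of depth. Given the earlier values, each new value then has a density bounded by a constant times $\delta^{-d}$. It falls in a given set of diameter at most $2\eta$ with probability $O((\eta/\delta)^d)$.

For (b), reveal the errors of the leaves of $\sigma$ and of the leaves used by $\mathcal T$. This determines $F$ and the seeds. The unrevealed errors remain independent with density $q$. On $F$, evaluate the copies one after another, each in order of depth. Abandon a copy as soon as a new value lies within $\eta$ of any previously computed node value or in the shadow of a leaf of $\sigma$.

Until a copy is abandoned, every new query $(\alpha,v)$ meets an unrevealed leaf. That leaf cannot belong to $\sigma$, because the value of $v$ avoids those shadows. Nor was it met by an earlier query $(\alpha,\tilde v)$, because the values of $v$ and $\tilde v$ are more than $\eta$ apart. This also holds when $v$ is the seed: no query was made there before, and all nodes queried in earlier copies avoided its value.

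Conditionally on everything revealed earlier, the copy thus has the ideal law up to and including any value that causes abandonment. By the density bound, it is abandoned with probability at most the left side of Eq. (6). With conditional probability at least $p/2$ it is completed, hence separated, and satisfies $E$. All $N$ copies fail with probability at most $(1-p/2)^N$.

For (a), run the same procedure once. The queries at the root belong to different patterns, so they meet distinct, deterministic leaves. Use the shadows of these leaves in place of those of $\sigma$. ∎

## Appendix D: Proofs of the existence theorems

Put $j_0=\lceil2\log_2\log(1/\eta)\rceil$ and $N=2^{j_0}\ge\log^2(1/\eta)$. For fixed $p>0$, the bound $e^{-pN/2}$ tends to zero faster than every power of $\eta$. It therefore survives a union bound over all states.

Fix two distinct words, and let $\mathcal T_0$ consist of all concatenations of $j_0$ of them. It has $N$ terminal nodes. Call a state *fertile* if $\mathcal T_0$ grown from it is separated.

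All masks below begin with one plain word. For fixed $\delta$, Lemma 4(a) shows that the resulting state is fertile with probability tending to one as $\eta\to0$, uniformly in the history.

### 1. Proof of Theorem 1(a)

Fix $\delta$ and $\kappa\in(0,1/3]$ with $m\kappa(\operatorname{diam}Q)^2\le C_0^2\delta^2$. Choose $S_0$ such that $X_0=\{S\le S_0\}$ has measure at least $1-\kappa$. Take $t,p_1$ from Lemma 3, and put

$$
j_1=\lceil(j_0+t)/\kappa\rceil,\qquad H_0=(j_0+t)s+j_1T .
$$

Say that a state *serves* $u\in X$ if some concatenation of words of total length $H_0$ from it has two properties. Its rollout follows the orbit of $u$ within $C_0\delta$ during the last $j_1T$ steps, and it ends in a fertile state.

Let $\mathcal T'$ consist of $t$ plain words, then all choices of $j_1$ generations, then a copy of $\mathcal T_0$ at every end. Let $E$ be the event that the plain words end within $r\delta$ of $u$ and that generation $j_1$ contains a node alive for $u$. For $u\in X_0$, Lemmas 2 and 3 give $E$ an ideal probability of at least $p=p_1/(4S_0)$ from any state. If the copy of $\mathcal T'$ is also separated, the state of that alive node is fertile.

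For fixed $\delta$, the sizes of $\mathcal T_0$ and $\mathcal T'$ are bounded by powers of $\log(1/\eta)$. Thus Eq. (6) holds for small $\eta$. Lemma 4(b) gives, for every state $\sigma$ and every $u\in X_0$,

$$
\Pr\{\sigma\text{ is fertile and does not serve }u\}\le e^{-pN/2}.
$$

Let $X_1$ be the random set of those $u\in X_0$ that are served by every fertile state. By Fubini's theorem,

$$
\mathbb E\,\mu(X_0\setminus X_1)\le\eta^{-\beta(L-1)}e^{-pN/2}\to0 .
$$

With probability tending to one, $\mu(X_1)\ge1-2\kappa$ and the first state is fertile.

On this event, build the mask in successive windows of length $H_0$. Let $u_i$ be the true state at the start of the last $j_1T$ steps of window $i$. If $u_i\in X_1$, choose a continuation that serves $u_i$. Otherwise choose one that serves some point of the nonempty set $X_1$. Every window ends in a fertile state, so the construction continues forever.

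The set $X_1$ depends only on the predictor, and $f^{H_0}$ is ergodic. Almost surely, the windows with $u_i\notin X_1$ therefore have frequency at most $2\kappa$. The first $(j_0+t)s$ steps occupy a fraction at most $\kappa$ of each window. Hence the positions with error above $C_0\delta$ have upper density at most $3\kappa$. Active positions have lower density at least $1/m$, so

$$
\mathcal E_\infty(A)^2\le C_0^2\delta^2+3m\kappa(\operatorname{diam}Q)^2\le4C_0^2\delta^2 .\qquad∎
$$

### 2. Proof of Theorem 2

Take $g\equiv2$ and $p=1/(4(1+D))$. Let $\mathcal T_1$ be the full tree of $j_0+1$ generations, of length $H_1=(j_0+1)T$.

Choose a finite set $U\subset X$ such that each $x\in X$ has a representative $u\in U$ with $|f^i(x)-f^i(u)|\le r\delta/4$ for $0\le i\le H_1$. Since $f$ is Lipschitz on $X$ and $\eta\le\delta$, we can take $|U|\le\eta^{-d}\log^{O(1)}(1/\eta)$.

For $u\in U$, call $(\sigma,u)$ *locked* if:

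- the last value of $\sigma$ is within $r\delta$ of $u$;
- the tree $\mathcal T_1$ grown from $\sigma$ is separated;
- at least $N$ of its terminal nodes are alive for $u$.

Suppose $u'\in U$ and $|f^{H_1}(u)-u'|\le r\delta/2$. Every alive terminal node of a locked pair $(\sigma,u)$ is then within $r\delta$ of $u'$. Use $N$ of these nodes as seeds, with $\mathcal T'=\mathcal T_1$. Provided Eq. (6) holds, Lemmas 2 and 4(b) show that

$$
\Pr\{(\sigma,u)\text{ is locked, but no alive terminal state }\sigma'\text{ makes }(\sigma',u')\text{ locked}\}\le e^{-pN/2}.
$$

The probability that this failure occurs for some triple $(\sigma,u,u')$ is at most

$$
\eta^{-\beta(L-1)}|U|^2e^{-pN/2}\to0. \tag{7}
$$

Assume that no failure occurs. The representatives $u_i$ of the points $f^{iH_1}(x)$ satisfy $|f^{H_1}(u_i)-u_{i+1}|\le r\delta/2$. By induction, any locked pair $(\sigma,u_0)$ extends to an infinite mask whose error relative to the orbit of $x$ is at most $(C_0+r/4)\delta$. It remains to reach a locked pair.

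*Part (a).* The left side of Eq. (6) is at most $\log^{c'}(1/\eta)(\eta/\delta)^d$, with $c'$ independent of $\delta$. For $c>c'/d$, this tends to zero as $\delta\to0$, uniformly over $\eta\le\delta/\log^c(1/\delta)$.

The first plain word makes a bounded number of queries. If all their errors $w$ are smaller than a suitable constant and $\eta/\delta$ is small, the rollout from an exact history stays within $r\delta/2$ of the orbit. This has ideal probability at least some $p_2>0$ independent of $\delta$.

Apply Lemma 2 at the end of this word, and Lemma 4(a) to the word followed by $\mathcal T_1$. The first state is locked with the representative of $x_s$ with probability at least $p_2p-o(1)$. Subtracting the bound (7) proves the claim with $p_0=p_2p/2$.

*Part (b).* For fixed $\delta$, Eq. (6) holds for small $\eta$. Apply Lemma 4(b) once more, with $\mathcal T=\mathcal T_0$ and with $\mathcal T'$ equal to $t$ plain words followed by $\mathcal T_1$. By Lemmas 2 and 3, the ideal probability of reaching a given $u\in U$ within $r\delta$ and then producing $N$ alive nodes is at least $p_1p$.

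A union bound shows that, with probability tending to one, every fertile state leads in $(j_0+t)s$ steps to a state locked with any prescribed $u\in U$. The first state is fertile with probability tending to one. For each $x$, take $u$ to be the representative of $x_{\tau_0}$, where $\tau_0=(1+j_0+t)s=O(\log\log(1/\eta))$. ∎

## Appendix E: Proofs of the impossibility theorems

### 1. Proof of Theorem 1(b)

Choose $\gamma>0$ and a finite partition $\mathcal P$ of $X$ with $\mu$-null boundaries and entropy rate greater than $R_m+3\gamma$. This is possible because the entropy rates of such partitions tend to $h_{\rm KS}$ as their diameters tend to zero. Choose $\kappa>0$ such that Hamming balls of radius $\kappa H$ in $\mathcal P^H$ have at most $e^{\gamma H}$ elements.

Choose $\rho>0$ such that the set $O$ of points within $\rho$ of a different element of $\mathcal P$ has measure below $\kappa/3$. Choose $\rho'>0$ such that points of $X$ within $\rho'$ of each other stay within $\rho$ at times $0,\dots,K-1$. Finally, choose $\varepsilon_0>0$ with $4K\varepsilon_0^2/\rho'^2\le\kappa/4$. None of these choices involves the predictor.

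Let $\Gamma_H$ be the set of $x$ whose $\mathcal P$-cylinder over times $1,\dots,H$ has measure at most $e^{-(R_m+3\gamma)H}$ and whose orbit visits $O$ at most $\kappa H/2$ times in that interval. By the Shannon–McMillan–Breiman and Birkhoff theorems, almost every $x$ lies in $\Gamma_H$ for all large $H$.

Suppose one partial trajectory fits both $x,x'\in\Gamma_H$ with RMSE at most $\varepsilon_0$. Then $|x_\tau-x'_\tau|>\rho'$ at no more than $4\varepsilon_0^2H/\rho'^2$ active positions. Every position $\tau\ge m$ is at most $K-1$ steps after an active one. For large $H$, the orbits are therefore more than $\rho$ apart at no more than $m+\kappa H/4\le\kappa H/2$ positions.

Their $\mathcal P$-names thus differ in at most $\kappa H$ places. Consequently, the points of $\Gamma_H$ fitted by a single partial trajectory have measure at most $e^{-(R_m+2\gamma)H}$.

A finite-leaf predictor produces values in a finite set, and contexts for positions beyond $W$ do not involve the history. A partial trajectory is therefore determined by its mask and its values up to position $W$. Over all histories there are at most $C'|\mathcal A(H)|\le C'e^{(R_m+\gamma)H}$ trajectories for large $H$, where $C'$ depends on the predictor.

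The points of $\Gamma_H$ fitted by any of them have measure at most $C'e^{-\gamma H}$. The Borel–Cantelli lemma completes the proof. ∎

### 2. Proof of Theorem 3

Let $Z$ denote the information available to the rule, and let $\varphi$ be the centered coordinate, with variance $v>0$. We first show that

$$
\Big|\mathbb E[u(Z)\psi(x_h)]-\mathbb E[u(Z)]\int\psi\,d\mu\Big|\le\epsilon_h\|u\|_\infty \tag{8}
$$

for all bounded $u$ and for $\psi\in\{\varphi,\varphi^2\}$, with $\epsilon_h\to0$.

In case (a), all rollouts and candidates are determined by the list, over all masks, of the leaves used at positions up to $W$. We may take $Z$ to be this list. It is a function of $x_{1-W}$ with finitely many values, so mixing gives Eq. (8). The same holds when $\psi$ is the indicator of either value of the label.

In case (b), the total variation distance between two translates of the noise law is at most the distance between their means divided by $\sigma_{\rm obs}$. Hence $\mathbb E[u(Z)\mid x_{1-W}=x]$ has Lipschitz norm $O(\|u\|_\infty/\sigma_{\rm obs})$ on $X$. Exponential mixing gives Eq. (8) with $\epsilon_h=O(e^{-\gamma h}/\sigma_{\rm obs})$.

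In both cases, independent randomization in the rule can be averaged into $u$.

Let $\chi$ be the acceptance indicator, $c=\mathbb E\chi=1-I_1$, and $\widehat\varphi$ the prediction. Clipping $\widehat\varphi$ to the interval $[\min_X\varphi,\max_X\varphi]$ can only increase $R^2$, so we may assume it is bounded. By Eq. (8), for a constant multiple $\epsilon'_h$ of $\epsilon_h$,

$$
|\mathbb E[\chi\widehat\varphi\,\varphi(x_h)]|\le\epsilon'_h,
\qquad
\mathbb E[\chi\,\varphi(x_h)^2]\ge cv-\epsilon'_h .
$$

A conditional variance is at most the conditional second moment. If $\epsilon'_h\le cv/2$, then

$$
R^2\le1-\frac{\mathbb E[\chi(\widehat\varphi-\varphi(x_h))^2]}{\mathbb E[\chi\,\varphi(x_h)^2]}
\le\frac{2\epsilon'_h}{cv-\epsilon'_h}\le\frac{4\epsilon'_h}{cv}.
$$

Otherwise the last bound exceeds one and holds trivially. This proves Eq. (4).

For a binary label, apply Eq. (8) to each of the two events "accept and announce this value." The probability of accepting and being correct is at most $c\max(\pi,1-\pi)+2\epsilon_h$. Divide by $c$. ∎
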